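\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Endpoint estimates for Schr\"odinger equations]{A short proof of the endpoint maximal and smoothing estimates for Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

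\begin{abstract}
We give a short proof of the endpoint $L^p$ maximal and smoothing estimates of Rogers and Seeger for the equation $i\partial_tu+(-\Delta)^{\alpha/2}u=0$, in their full range $\alpha>1$, $p\in(2+4/(d+1),\infty)$. Like the original proof, it starts from Tao's bilinear restriction theorem. A Sobolev embedding on unit cubes takes the place of the Fefferman--Stein sharp function, and a one-step recursion takes the place of the Whitney decomposition.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\alpha>1$, and let $u(x,t)=U^\alpha_tf(x)$ solve
$$
i\partial_tu+(-\Delta)^{\alpha/2}u=0,\qquad u(\cdot,0)=f,
$$
on $\R^d\times\R$, so that $\widehat{U^\alpha_tf}(\xi)=e^{it|\xi|^\alpha}\widehat f(\xi)$. At a fixed time, $U^\alpha_t$ maps the Sobolev space $L^p_\beta$ to $L^p$ for $1<p<\infty$ and $\beta=\alpha d|1/2-1/p|$, by work of Fefferman and Stein \cite{FS} and Miyachi \cite{Mi}. Rogers and Seeger \cite{RS} showed that for $p$ larger than
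$$
p_0=2+\frac4{d+1}
$$
a supremum in time costs no further derivatives, and an integration in time gains $\alpha/p$ of them.

\begin{theorem}[\cite{RS}]\label{max}
Suppose that $\alpha>1$, $p_0<p<\infty$, and $I\subset\R$ is a compact interval. Then
$$
\big\|\sup_{t\in I}|U^\alpha_tf|\,\big\|_{L^p(\R^d)}\le C_{I,p,\alpha}\|f\|_{L^p_\beta(\R^d)},
\qquad \frac\beta\alpha=d\Big(\frac12-\frac1p\Big).
$$
\end{theorem}

\begin{theorem}[\cite{RS}]\label{smooth}
Under the same hypotheses,
$$
\Big(\int_I\|U^\alpha_tf\|_p^p\,dt\Big)^{1/p}\le C_{I,p,\alpha}\|f\|_{L^p_\beta(\R^d)},
\qquad \frac\beta\alpha=d\Big(\frac12-\frac1p\Big)-\frac1p.
$$
\end{theorem}

Neither value of $\beta$ can be lowered \cite[\S2]{RS}. Our purpose is to give a simpler proof of these theorems, and of the stronger vector-valued inequality from which they are derived in \cite{RS} (Theorem \ref{vector} below).

For $\alpha=2$, Theorem \ref{smooth} had been obtained with an $\eps$-loss of derivatives by Rogers \cite{Ro}. With such a loss, the range of $p$ has since been enlarged for all $\alpha>1$; see \cite{GRY}, \cite{GMZ}, \cite{GOW}. For $\alpha=2$, endpoint estimates in larger ranges are proved in \cite{LRS2} and \cite{Lin}. These two papers combine the dyadic frequency pieces by a theorem of Lee, Rogers and Seeger \cite{LRS1}, which generalizes the sharp function argument of \cite{RS}.

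As in \cite{RS}, the one deep result that we use is Tao's bilinear restriction theorem \cite{Ta}. Some input of this kind is needed, because the case $\alpha=2$ of Theorem \ref{smooth} implies the $L^p\to L^p$ adjoint restriction estimate for the paraboloid \cite[Theorem 1.1]{LRS2}. The rest of the argument is elementary, and differs from that of \cite{RS} in three ways.

The main difference is in the summation over frequencies. The sharp function involves cubes of all sizes, and in \cite{RS} three ranges of sizes are treated by separate arguments. We observe that a single size suffices. A wave of frequency $2^k$ is essentially constant at scale $2^{-k}$, and travels a distance of about $2^{k(\alpha-1)}$ in unit time. When $\alpha>1$, the unit scale lies between these two for every $k$. If we measure the wave in $L^r$ on each unit cube, with $r<p$, and sum over the cubes in $\ell^p$, we gain a factor $2^{-kd(1/r-1/p)}$. This is exactly the cost of the Sobolev embedding from $L^r$ to $L^p$, and that embedding sums the frequencies for us. The use of a smaller exponent $r$ comes from \cite{RS}. The embedding is a discrete form of one due to Franke \cite{Fr}, and we prove it in a few lines by rearrangement, a method used for such embeddings by Vyb\'{\i}ral \cite{Vy}.

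Secondly, we pass from bilinear to linear estimates by the simplest case of the pointwise inequality of Bourgain and Guth \cite{BG}. This removes the Whitney decomposition, the almost orthogonality in $L^{p/2}$, and the distinction between $p\le4$ and $p>4$. The Bourgain--Guth method was applied to $U^\alpha_t$, with an $\eps$-loss, in \cite{GRY}, \cite{GMZ}, \cite{GOW}; the recursion used here has no loss.

Finally, we localize in space, as in \cite{Fe} and \cite{RS}, but do so by commuting the propagator with a polynomial weight. This produces no error terms. Commutators with the position operator are a familiar tool for $L^p$ estimates of Schr\"odinger groups; see for example \cite{DN}.

In \S\ref{ell} we prove the estimates at a single frequency. In \S\ref{est} we state the vector-valued inequality and deduce Theorems \ref{max} and \ref{smooth}, and in \S\ref{mainproof} we prove it.

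\medskip
\noindent{\it Notation.}
We write $X\lc Y$ if $X\le CY$, where $C$ may depend on $d$, $\alpha$, $I$, the exponents, and fixed phases and cutoffs. It suffices to prove all estimates for Schwartz functions. The grid of cubes $\ell(n+[0,1)^d)$, $n\in\Z^d$, is denoted by $\cQ(\ell)$. We set $\widehat f(\xi)=\int f(y)e^{-i\inn y\xi}dy$ and $m(D)f=\cF^{-1}[m\widehat f\,]$. If $\sup_\xi\sum_n|m_n(\xi)|^2\lc1$ and $\sup_n\|\cF^{-1}m_n\|_1\lc1$, then
\begin{equation}\label{orth}
\Big(\sum_n\|m_n(D)f\|_p^p\Big)^{1/p}\lc\|f\|_p,\qquad 2\le p\le\infty,
\end{equation}
by interpolation between the obvious cases $p=2$ and $p=\infty$.

\section{$L^p$ estimates for elliptic phases}\label{ell}

Let $\phi$ be a smooth real function on an open set $\cU\subset\R^d$. For $a\in C^\infty_0(\cU)$ put
$$
S_af(x,t)=\frac1{(2\pi)^d}\int e^{i(\inn x\xi+t\phi(\xi))}a(\xi)\widehat f(\xi)\,d\xi.
$$
We call $\phi$ elliptic if its Hessian $\phi''$ is positive definite throughout $\cU$. We begin with a new proof of \cite[Proposition 3.1]{RS}.

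\begin{proposition}\label{single}
Let $p_0<r<\infty$, let $\phi$ be elliptic and let $a\in C_0^\infty(\cU)$. Then, for $\la\ge1$,
$$
\|S_af\|_{L^r(\R^d\times[-\la,\la])}\lc\la^{d(1/2-1/r)}\|f\|_r.
$$
\end{proposition}

To state Tao's theorem, let $\Phi(\eps,N)$ consist of the smooth real functions $\phi$ on $[-2,2]^d$ such that $\phi(0)=0$, $\nabla\phi(0)=0$, all eigenvalues of $\phi''$ lie in $[1-\eps,1+\eps]$, and $|\partial^\nu\phi|\le1$ for $3\le|\nu|\le N$. These phases are elliptic in the sense of \cite{TVV}. Write
$$
\cE h(x,t)=\int_{[-2,2]^d}e^{i(\inn x\xi+t\phi(\xi))}h(\xi)\,d\xi.
$$

\begin{theorem}[{Tao \cite[Theorem 1.1 and \S9]{Ta}}]\label{tao}
Given $r>p_0$, there are $\eps\in(0,1)$ and $N\ge2d$ with the following property. If $\phi\in\Phi(\eps,N)$ and the supports of $h_1$ and $h_2$ are at distance at least $c>0$, then
$$
\|\cE h_1\,\cE h_2\|_{L^{r/2}(\R^{d+1})}\le C_{d,r,c}\|h_1\|_2\|h_2\|_2.
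$$
\end{theorem}

This is the form of the theorem used in \cite{RS}. For $d=1$ it is classical. In that case the map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\phi(\xi_1)+\phi(\xi_2))$ is at most two-to-one, with Jacobian at least $(1-\eps)c$ in absolute value. So Plancherel's theorem gives the bound for $r=4$, while the bound for $r=\infty$ is trivial.

For a cube $B\in\cQ(\la)$ with center $c_B$, let
$$
w_B(y)=\big(1+\la^{-2}|y-c_B|^2\big)^{-d}.
$$
Then $w_B\le1$, $\int w_B\lc\la^d$ and $\sum_Bw_B\lc1$. Hence H\"older's inequality for the measure $w_B\,dy$, followed by summation in $B$, gives
\begin{equation}\label{holder}
\Big(\sum_{B\in\cQ(\la)}\|w_Bf\|_{p_1}^{p_2}\Big)^{1/p_2}\lc\la^{d(1/p_1-1/p_2)}\|f\|_{p_2},\qquad 1\le p_1\le p_2<\infty.
\end{equation}

\begin{lemma}\label{local}
Given $\phi$ and $a\in C^\infty_0(\cU)$, there are $O_d(1)$ functions $a_\mu\in C^\infty_0(\cU)$, supported in the support of $a$, such that for all $\la\ge1$ and $B\in\cQ(\la)$,
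$$
|S_af(x,t)|\le\sum_\mu|S_{a_\mu}[w_Bf](x,t)|,\qquad x\in B,\quad|t|\le\la.
$$
The $a_\mu$ are bounded in terms of the derivatives of $a$ and $\phi$ of order at most $2d$.
\end{lemma}

\begin{proof}
After a translation we may suppose that $c_B=0$. With $g=w_Bf$ we have $\widehat f=(1-\la^{-2}\Delta)^d\,\widehat g$. Integrating by parts,
$$
S_af(x,t)=\frac1{(2\pi)^d}\int e^{i(\inn x\xi+t\phi(\xi))}\Big[\Big(1-\sum_{j=1}^dX_j^2\Big)^da\Big](\xi)\,\widehat g(\xi)\,d\xi,
$$
where $X_j=\la^{-1}\partial_{\xi_j}+i\la^{-1}x_j+i\la^{-1}t\,\partial_j\phi(\xi)$. The expression in square brackets is a polynomial in $(x/\la,t/\la,1/\la)$. Let the $a_\mu(\xi)$ be its coefficients, and note that each monomial has modulus at most $1$ when $x\in B$ and $|t|\le\la$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
Let $\Phi=\Phi(\eps,N)$ be as in Theorem \ref{tao}, and put $\sigma=d(1/2-1/r)$. Let $A(\la)$ be the best constant in
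$$
\|e^{it\phi(D)}f\|_{L^r(\R^d\times[-\la,\la])}\le A(\la)\|f\|_r
$$
over all $\phi\in\Phi$ and all $f$ with $\widehat f$ supported in $[-1,1]^d$. The function $A$ is nondecreasing. Also $A(1)<\infty$, since for a fixed cutoff $a$ the kernels $\cF^{-1}[e^{it\phi}a]$, $|t|\le1$, are $O((1+|x|)^{-2d})$.

We first record the effect of parabolic rescaling. Let $\phi$ be any phase, let $\delta>0$ and let $L$ be an invertible matrix. Suppose that $\widehat f$ is supported in $\xi_0+L[-1,1]^d$, and that
$$
\psi(\eta)=\delta^{-2}\big(\phi(\xi_0+L\eta)-\phi(\xi_0)-\inn{\nabla\phi(\xi_0)}{L\eta}\big)
$$
belongs to $\Phi$. If $g(L^Ty)=e^{-i\inn y{\xi_0}}f(y)$, then
$$
|e^{it\phi(D)}f(x)|=\big|[e^{i\delta^2t\psi(D)}g]\big(L^T(x+t\nabla\phi(\xi_0))\big)\big|,
$$
and therefore
\begin{equation}\label{rescale}
\|e^{it\phi(D)}f\|_{L^r(\R^d\times[-\la,\la])}\le\delta^{-2/r}A(\delta^2\la)\|f\|_r.
\end{equation}
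For an elliptic $\phi$ and any $\xi_0\in\cU$, we have $\psi\in\Phi$ if $L=\delta\,\phi''(\xi_0)^{-1/2}$ and $\delta$ is small. By a finite partition of unity on the support of $a$, it thus suffices to show that $A(\la)\lc\la^\sigma$ for $\la\ge1$.

Let $\phi\in\Phi$, let $\widehat f$ be supported in $[-1,1]^d$, and let $K\ge2$ be an integer to be chosen. Fix $\vartheta\in C^\infty_0((-1,1)^d)$ whose integer translates sum to $1$, and set $\vartheta_n(\xi)=\vartheta(K\xi-n)$. Then $u=e^{it\phi(D)}f$ is the sum of the functions $u_n=S_{\vartheta_n}f$ with $n\in\Z^d$, $|n|_\infty\le K$. At a given point $(x,t)$, choose $n'$ so that $|u_{n'}|$ is largest. At most $5^d$ indices satisfy $|n-n'|_\infty\le2$, and for the others we use $|u_n|\le|u_nu_{n'}|^{1/2}$. This gives
\begin{equation}\label{bg}
|u|\le5^d\Big(\sum_n|u_n|^r\Big)^{1/r}+\sum_{|n-n'|_\infty\ge3}|u_nu_{n'}|^{1/2}.
\end{equation}

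To each $u_n$ we apply \eqref{rescale} with $\xi_0=n/K$, $\delta=1/K$ and $L=\delta\,\mathrm{Id}$; the rescaled phase is again in $\Phi$. By \eqref{orth}, the first term in \eqref{bg} therefore has norm at most $C_0K^{2/r}A(K^{-2}\la)\|f\|_r$ in $L^r(\R^d\times[-\la,\la])$, with $C_0$ independent of $K$.

In the second term, the supports of $\vartheta_n$ and $\vartheta_{n'}$ are at distance at least $1/K$. Applying Lemma \ref{local} to both factors, and then Theorem \ref{tao}, we get
$$
\big\||u_nu_{n'}|^{1/2}\big\|_{L^r(B\times[-\la,\la])}\lc_K\|w_Bf\|_2,\qquad B\in\cQ(\la),
$$
uniformly in $\phi\in\Phi$. We sum the $r$th powers over $B$ by \eqref{holder}, and arrive at
$$
A(\la)\le C_0K^{2/r}A(K^{-2}\la)+C_K\la^\sigma,\qquad\la\ge1.
$$
Since $r>p_0\ge2+2/d$, we have $\sigma>1/r$. So we may fix $K$ with $C_0K^{2/r-2\sigma}\le1/2$. The numbers $A_m=K^{-2m\sigma}A(K^{2m})$ then satisfy $A_m\le A_{m-1}/2+C_K$ for $m\ge1$, and hence are bounded. As $A$ is nondecreasing, this completes the proof.
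\end{proof}

We will use the proposition in a discrete form, which controls the time integral and the supremum at once. Let $Q(x)$ be the cube of $\cQ(1)$ that contains $x$. For a positive integer $\la$, set
$$
\cM_\la f(x)=\Big(\sum_{l=-\la}^{\la-1}\ \sup_{Q(x)\times[l,l+1]}|S_af|^r\Big)^{1/r}.
$$
This function is constant on the cubes of $\cQ(1)$. Since $\ell^r\subset\ell^s$,
\begin{equation}\label{major}
\|S_af(x,\cdot)\|_{L^s[-\la,\la]}\le\cM_\la f(x),\qquad r\le s\le\infty.
\end{equation}

\begin{corollary}\label{discrete}
Let $p_0<r\le p<\infty$, and let $\phi$ or $-\phi$ be elliptic. Then
$$
\Big(\sum_{B\in\cQ(\la)}\|\cM_\la f\|_{L^r(B)}^p\Big)^{1/p}\lc\la^{d(1/2-1/p)}\|f\|_p.
$$
\end{corollary}

\begin{proof}
Reversing time if necessary, we may take $\phi$ to be elliptic. Every derivative of $S_af$ in $(x,t)$ has the form $S_{a'}f$ with $a'\in C^\infty_0(\cU)$. By Sobolev's inequality on the unit cubes of $\R^{d+1}$, Lemma \ref{local} and Proposition \ref{single},
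$$
\|\cM_\la f\|_{L^r(B)}\lc\sum_{|\nu|\le d+1}\|\partial^\nu S_af\|_{L^r(B\times[-\la,\la])}\lc\la^{d(1/2-1/r)}\|w_Bf\|_r.
$$
Now apply \eqref{holder}.
\end{proof}

\section{Estimates for $U^\alpha_t$}\label{est}

Take smooth functions $\chi_0$ and $\chi$, supported in $\{|\xi|<2\}$ and $\{1/2<|\xi|<2\}$ respectively, so that $\sum_{k\ge0}\chi_k=1$, where $\chi_k=\chi(2^{-k}\cdot)$ for $k\ge1$. Let $\widetilde\chi_k$ be slightly larger cutoffs of the same kind, with $\widetilde\chi_k\chi_k=\chi_k$. Define
$$
T_kf(x,t)=U^\alpha_t\chi_k(D)f(x).
$$

\begin{theorem}\label{vector}
Suppose that $\alpha>1$, or that $d=1$ and $0<\alpha<1$. Let $p_0<p<\infty$, $p_0<s\le\infty$ and $\beta=\alpha d(1/2-1/p)-\alpha/s$. Then, for every compact interval $I$,
\begin{equation}\label{vec}
\Big\|\sum_{k\ge0}2^{-k\beta}\|T_kf_k\|_{L^s_t(I)}\Big\|_{L^p(\R^d)}\lc\Big(\sum_{k\ge0}\|f_k\|_p^p\Big)^{1/p}.
\end{equation}
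\end{theorem}

The case $s=p$ is \cite[Theorem 4.1]{RS}. We postpone the proof to \S\ref{mainproof}.

\begin{proof}[Proof of Theorems \ref{max} and \ref{smooth}]
Let $f_k=2^{k\beta}\widetilde\chi_k(D)f$, so that $U^\alpha_tf=\sum_k2^{-k\beta}T_kf_k(\cdot,t)$. By \eqref{orth} for the multipliers $2^{k\beta}\widetilde\chi_k(\xi)(1+|\xi|^2)^{-\beta/2}$, the right side of \eqref{vec} is $\lc\|f\|_{L^p_\beta}$. Taking $s=\infty$ gives Theorem \ref{max}, and taking $s=p$ gives Theorem \ref{smooth}.
\end{proof}

With this choice of $f_k$, the right side of \eqref{vec} is comparable to the Besov norm $(\sum_k2^{k\beta p}\|\chi_k(D)f\|_p^p)^{1/p}$. So, as in \cite{RS}, both theorems hold for data in the larger space $B^p_{\beta,p}$.

\section{Proof of Theorem \ref{vector}}\label{mainproof}

Fix $r$ with $p_0<r<\min\{p,s\}$, and put
$$
\gamma=d\Big(\frac1r-\frac1p\Big)>0.
$$
By monotone convergence we may assume that only finitely many $f_k$ are nonzero. The frequencies will be summed by the following form of Franke's embedding.

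\begin{lemma}\label{franke}
Let $Q\in\cQ(1)$, and for $k\ge1$ let $G_k\ge0$ be constant on each cube of $\cQ(2^{-k})$. Then
$$
\Big\|\sum_kG_k\Big\|_{L^p(Q)}^p\lc\sum_k2^{k\gamma p}\|G_k\|_{L^r(Q)}^p.
$$
\end{lemma}

\begin{proof}
Let $b_k=2^{k\gamma}\|G_k\|_{L^r(Q)}$, and let $G^*$ be the nonincreasing rearrangement of $\sum_kG_k$ on $Q$. On $Q$ we have $G_k\le2^{kd/r}\|G_k\|_{L^r(Q)}=2^{kd/p}b_k$. We use this for $k\le n$, and apply Chebyshev's inequality in $L^r$ to $\sum_{k>n}G_k$. With $\kappa=\min\{d/p,\gamma\}$, the result is
$$
G^*(2^{-nd})\le\sum_{k\le n}2^{kd/p}b_k+2^{nd/r}\sum_{k>n}2^{-k\gamma}b_k
\le2^{nd/p}\sum_k2^{-\kappa|n-k|}b_k.
$$
By Young's inequality for sequences,
\[
\int_0^1G^*(\tau)^p\,d\tau\le\sum_{n\ge1}2^{-(n-1)d}G^*(2^{-nd})^p\lc\sum_kb_k^p.\qedhere
\]
\end{proof}

Choose $t_0\ge1$ with $I\subset[-t_0,t_0]$. We first dispose of the term $k=0$. The function $h=\cF^{-1}[\widetilde\chi_0|\cdot|^\alpha]$ is integrable, since by scaling the part with $|\xi|\approx2^{-j}$ has $L^1$ norm $O(2^{-j\alpha})$. Expanding the exponential gives
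$$
T_0f(\cdot,t)=\sum_{n\ge0}\frac{(it)^n}{n!}\,h^{*n}*\chi_0(D)f.
$$
Hence $\|\sup_{t\in I}|T_0f|\|_p\le e^{t_0\|h\|_1}\|\chi_0(D)f\|_p\lc\|f\|_p$.

For $k\ge1$ we use \S\ref{ell} with $\phi(\xi)=|\xi|^\alpha$ on $\cU=\R^d\setminus\{0\}$ and $a=\chi$. The Hessian of $\phi$ has the eigenvalue $\alpha(\alpha-1)|\xi|^{\alpha-2}$ in the radial direction, and $\alpha|\xi|^{\alpha-2}$ in the orthogonal directions. So $\phi$ is elliptic if $\alpha>1$, and $-\phi$ is elliptic if $d=1$ and $0<\alpha<1$. With $g_k=f_k(2^{-k}\cdot)$ we have
$$
T_kf_k(x,t)=S_\chi g_k(2^kx,2^{\alpha k}t).
$$
Let $\la_k$ be the least power of two with $\la_k\ge2^{\alpha k}t_0$, and define
$$
G_k(x)=2^{-k\alpha d(1/2-1/p)}\cM_{\la_k}g_k(2^kx).
$$
Then $G_k$ is constant on the cubes of $\cQ(2^{-k})$, and \eqref{major} shows that $2^{-k\beta}\|T_kf_k(x,\cdot)\|_{L^s(I)}\le G_k(x)$. It remains to prove that
\begin{equation}\label{goal}
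\Big\|\sum_{k\ge1}G_k\Big\|_p^p\lc\sum_{k\ge1}\|f_k\|_p^p.
\end{equation}

We claim that for $j\in\Z$,
\begin{equation}\label{gain}
\Big(\sum_{Q\in\cQ(2^{-j})}\|G_k\|_{L^r(Q)}^p\Big)^{1/p}\lc2^{-k\gamma}\|f_k\|_p\qquad\text{if }\ 2^{-j}\le2^{-k}\la_k.
\end{equation}
When $2^{-j}=2^{-k}\la_k$, this is Corollary \ref{discrete}. Indeed, the dilation in $x$ contributes a factor $2^{-kd/r}$, and $\|g_k\|_p=2^{kd/p}\|f_k\|_p$. Subdividing the cubes cannot increase the left side of \eqref{gain}, because $\ell^r\subset\ell^p$, and so the claim follows.

\subsection*{\it Proof of \eqref{goal} for $\alpha>1$}
Here $2^{-k}\la_k\ge1$, so \eqref{gain} holds with $j=0$ for every $k$. By Lemma \ref{franke},
$$
\Big\|\sum_kG_k\Big\|_p^p=\sum_{Q\in\cQ(1)}\Big\|\sum_kG_k\Big\|_{L^p(Q)}^p
\lc\sum_k2^{k\gamma p}\sum_{Q\in\cQ(1)}\|G_k\|_{L^r(Q)}^p\lc\sum_k\|f_k\|_p^p.
$$
This proves Theorem \ref{vector} for $\alpha>1$, and with it Theorems \ref{max} and \ref{smooth}. \qed

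\subsection*{\it Proof of \eqref{goal} for $d=1$, $0<\alpha<1$}
This supplementary case is not needed for the theorems of \S\ref{intro}. Since \eqref{gain} no longer reaches the unit scale, we replace Lemma \ref{franke} by the argument of the Garsia--Neveu lemma from martingale theory (see \cite{Ga}).

Let $\E_j$ denote averaging over the intervals of $\cQ(2^{-j})$, and let $1\le j\le k$. If $2^{-j}\le2^{-k}\la_k$, then H\"older's inequality and \eqref{gain} give $\|\E_jG_k\|_p\lc2^{-\gamma(k-j)}\|f_k\|_p$. Otherwise, define $j'>j$ by $2^{-j'}=2^{-k}\la_k$; then $\|\E_jG_k\|_p\le\|\E_{j'}G_k\|_p\lc2^{-\alpha\gamma k}\|f_k\|_p$. In either case,
\begin{equation}\label{avg}
\|\E_jG_k\|_p\lc2^{-\alpha\gamma(k-j)}\|f_k\|_p.
\end{equation}
Let $F_k=G_1+\dots+G_k$, $F_0=0$ and $F=\sum_kG_k$. By \eqref{avg} with $j=k$, the finite sum $F$ lies in $L^p$. We have $F_k^q-F_{k-1}^q\le qG_kF_k^{q-1}$ for $q\ge1$. Telescoping with $q=p$, and then with $q=p-1$, yields
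$$
F^p\le p\sum_kG_kF_k^{p-1}\le p(p-1)\sum_{j\le k}G_kG_jF_j^{p-2}.
$$
The function $G_jF_j^{p-2}$ is constant on the intervals of $\cQ(2^{-j})$, so on integrating we may replace $G_k$ by $\E_jG_k$. With $H=\sup_j\sum_{k\ge j}\E_jG_k$, it follows that $\int F^p\le p(p-1)\int HF^{p-1}$. Hence $\|F\|_p\le p(p-1)\|H\|_p$, and by \eqref{avg} and Young's inequality,
$$
\|F\|_p^p\lc\sum_j\Big(\sum_{k\ge j}\|\E_jG_k\|_p\Big)^p\lc\sum_k\|f_k\|_p^p.
$$
This completes the proof of Theorem \ref{vector}. \qed

\begin{thebibliography}{99}

\bibitem{BG} J. Bourgain and L. Guth, {\it Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. {\bf 21} (2011), 1239--1295.

\bibitem{DN} P. D'Ancona and F. Nicola, {\it Sharp $L^p$ estimates for Schr\"odinger groups}, arXiv:1409.6853.

\bibitem{Fe} C. Fefferman, {\it A note on spherical summation multipliers}, Israel J. Math. {\bf 15} (1973), 44--52.

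\bibitem{FS} C. Fefferman and E. M. Stein, {\it $H^p$ spaces of several variables}, Acta Math. {\bf 129} (1972), 137--193.

\bibitem{Fr} J. Franke, {\it On the spaces $F^s_{pq}$ of Triebel--Lizorkin type: pointwise multipliers and spaces on domains}, Math. Nachr. {\bf 125} (1986), 29--68.

\bibitem{GOW} S. Gan, C. Oh and S. Wu, {\it A note on local smoothing estimates for fractional Schr\"odinger equations}, arXiv:2109.05401.

\bibitem{GMZ} C. Gao, C. Miao and J. Zheng, {\it Improved local smoothing estimates for the fractional Schr\"odinger operator}, arXiv:2001.08574.

\bibitem{Ga} A. M. Garsia, {\it Martingale inequalities: Seminar notes on recent progress}, W. A. Benjamin, Reading, MA, 1973.

\bibitem{GRY} S. Guo, J. Roos and P.-L. Yung, {\it Sharp variation-norm estimates for oscillatory integrals related to Carleson's theorem}, Anal. PDE {\bf 13} (2020), 1457--1500.

\bibitem{LRS1} S. Lee, K. M. Rogers and A. Seeger, {\it Improved bounds for Stein's square functions}, Proc. Lond. Math. Soc. {\bf 104} (2012), 1198--1234.

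\bibitem{LRS2} S. Lee, K. M. Rogers and A. Seeger, {\it On space-time estimates for the Schr\"odinger operator}, J. Math. Pures Appl. {\bf 99} (2013), 62--85; arXiv:1108.1518.

\bibitem{Lin} Z. Lin, {\it Reversed mixed-norm space-time estimates for the Schr\"odinger evolution}, arXiv:2612.04030.

\bibitem{Mi} A. Miyachi, {\it On some singular Fourier multipliers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 28} (1981), 267--315.

\bibitem{Ro} K. M. Rogers, {\it A local smoothing estimate for the Schr\"odinger equation}, Adv. Math. {\bf 219} (2008), 2105--2122.

\bibitem{RS} K. M. Rogers and A. Seeger, {\it Endpoint maximal and smoothing estimates for Schr\"odinger equations}, J. Reine Angew. Math. {\bf 640} (2010), 47--66; arXiv:0810.4651.

\bibitem{Ta} T. Tao, {\it A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. {\bf 13} (2003), 1359--1384.

\bibitem{TVV} T. Tao, A. Vargas and L. Vega, {\it A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. {\bf 11} (1998), 967--1000.

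\bibitem{Vy} J. Vyb\'{\i}ral, {\it A new proof of the Jawerth--Franke embedding}, Rev. Mat. Complut. {\bf 21} (2008), 75--82.

\end{thebibliography}

\end{document}
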